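\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[width=5.8in, height=8.5in, centering]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\co}{\colon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{Slice theorems for proper groupoids on singular spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farsi, Pflaum and Seaton asked whether a proper groupoid in the category of reduced differentiable spaces always admits slices, and whether its orbit space is again a differentiable space. We show that both answers are negative, even for Whitney regular groupoids over a manifold, and we prove the slice theorems that hold instead. A proper Whitney stratified groupoid is sliceable if and only if its source fibers are reduced. For a proper open real analytic groupoid with reduced nerve and locally irreducible object space, no condition on the fibers is needed. Its source map is automatically flat, it is locally Morita equivalent to a linear action of an isotropy group, and its smooth invariants make the orbit space a differentiable space. Neither analyticity nor irreducibility can be omitted.
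\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The local theory of proper Lie groupoids rests on two results. The first is the slice theorem of Weinstein and Zung \cite{Wei02,Zun06}: near each object, such a groupoid is the product of a pair groupoid with a linear action of a compact group. Other proofs are in \cite{CS13,dHF18}, and the real analytic case is in \cite{MT20}. The second is Schwarz's theorem on smooth invariants \cite{Sch75}. Together they show that the orbit space is a differentiable stratified space \cite{PPT14,CM18}. Many natural groupoids, however, are singular. Examples are inertia groupoids, restrictions to singular level sets of moment maps, and the equivalence relations defined by singular foliations.

Farsi, Pflaum and Seaton \cite{FPS} developed a theory of such objects, the \emph{differentiable} and \emph{differentiable stratified groupoids}. Their spaces of objects and arrows may be singular, and the source map is an open map but need not be a submersion. Lacking a slice theorem, they made the existence of slices an axiom, called \emph{sliceability}, on which their results on orbit spaces and their de Rham theorem depend. In \cite[Rem.~2.9]{FPS} they left two questions open. Is every proper reduced differentiable groupoid sliceable? Does its orbit space carry a differentiable structure for which the orbit map is smooth? The known proofs of the slice theorem average over the source fibers, and in this generality the fibers need not form a smooth family.

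In this paper we settle both questions and determine what can be proved in their place. The answers are negative. Example \ref{ex:cross} is a real algebraic groupoid over $\R$ which is not sliceable. Example \ref{ex:wild} is a groupoid over $\R^3$ whose orbit space is a half-plane but has no differentiable structure making the orbit map smooth. Both are proper structurally (b)-regular differentiable stratified groupoids. Both also have \emph{reduced nerve}, which means that all spaces of composable arrows are reduced.

Our first main result, Theorem \ref{thm:strat}, identifies the only obstruction to slices. A proper differentiable stratified groupoid $\sfG$ with Whitney (a)-regular arrow space is sliceable at $x$ if and only if the source fiber over $x$ is reduced. Equivalently, the Zariski tangent spaces satisfy
\[
 \dim T_{u(x)}\sfG_1-\dim T_x\sfG_0=\dim_{u(x)} s^{-1}(x).
\]
The groupoid is then, near $x$, the restriction of a Lie groupoid to a closed invariant subset. Thus the axiom of \cite{FPS} reduces to a dimension count at one point. Along the way we extend the Weinstein--Zung theorem to arbitrary singular object spaces; see Theorem \ref{thm:subm}.

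Our second main result, Theorem \ref{thm:main}, shows that in the real analytic category this obstruction disappears up to Morita equivalence. Let $\sfG$ be a proper open real analytic groupoid with reduced nerve whose object space is locally irreducible, for instance a manifold or a normal space. The source fibers may be nonreduced and may jump in dimension. We prove that $\sfG$ is locally the pullback of a linear action of its isotropy group along a flat analytic map. We also prove that, locally, every smooth invariant is a smooth function of finitely many analytic ones. This is a version of Schwarz's theorem in which no group action is given. For singular riemannian foliations with closed leaves such a version is due to Mendes and Radeschi \cite{MR19}, who use the metric to average. Here no metric or averaging operator is assumed. Examples \ref{ex:parab} and \ref{ex:wild} show that irreducibility and analyticity are both needed. We do not know whether it would suffice to assume that only $\sfG_0$ and $\sfG_1$ are reduced.

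The proofs follow Zung's strategy of constructing a homomorphism onto the isotropy group. We obtain it from the eigenfunctions of an invariant family of Laplacians, so that no iteration is needed. In the analytic case the manifolds on which these Laplacians act must first be found. We take them from a Douady space of finite complete intersections, adapting Artin's construction of smooth presentations for flat algebraic groupoids \cite[Thm.~6.1]{Art74}. The algebraic counterpart of the resulting Theorem \ref{thm:flat} is the combination of Artin's theorem with the slice theorem of Alper, Hall and Rydh \cite{AHR20}; see \cite{Doa23} for work on the complex analytic problem. That flatness can be read off from fiber powers goes back to Auslander \cite{Aus61}, and was proved for analytic maps with smooth target in \cite{ABM13}. Our argument over a singular base uses antisymmetric tensors as in \cite[Prop.~2.2]{CIPW15}. The passage from analytic to smooth invariants relies on the composite function theorem of Bierstone and Milman \cite{BM82}.

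The paper is organized as follows. Section \ref{sec:fund} fixes the terminology, and Section \ref{sec:ex} contains the counterexamples. In Section \ref{sec:slice} we prove the slice theorem for stratified groupoids, and in Section \ref{sec:an} we treat real analytic groupoids. The appendix states the results on differentiable and analytic spaces that we use.

\section{Fundamentals}\label{sec:fund}

\subsection{Differentiable and analytic groupoids}
We work in two categories at once. A \emph{space} is either a differentiable space in the sense of \cite{NS03} (the \emph{smooth case}) or a real analytic space (the \emph{analytic case}). Spaces are Hausdorff and need not be reduced. In particular, fibers and fiber products carry their natural, possibly nonreduced, structure. Formulas written with points are meant for points with values in an arbitrary space. A morphism is a \emph{submersion} at a point if near that point it is isomorphic to a projection $X\times\R^d\to X$.

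\begin{definition}
A \emph{groupoid} $\sfG$ is a groupoid object in spaces, so its axioms are identities of morphisms. We write $X=\sfG_0$ for the object space, $s,t,u$ for the source, target and unit maps, and $\sfG_k=\sfG_1\times_X\dots\times_X\sfG_1$ for the space of $k$ composable arrows. The groupoid is \emph{open} if $s$ is an open map, and \emph{proper} if $(s,t)$ is a proper map. It is \emph{reduced} if $\sfG_0$ and $\sfG_1$ are reduced, and it has \emph{reduced nerve} if every $\sfG_k$ is reduced.
\end{definition}

The differentiable groupoids of \cite{FPS} are the open groupoids of the smooth case. Lie groupoids have reduced nerve, as do translation groupoids of Lie group actions on reduced spaces. We denote the orbit map by $\pi\co X\to|\sfG|$. If $\sfG$ is reduced, a function on an open subset of $|\sfG|$ is called \emph{smooth} when its pullback to $X$ is smooth.

Let a Lie group $K$ act on a space $Y$, and let $p\co U\to Y$ be a morphism. The \emph{pullback groupoid} $(K\ltimes Y)[U]$ has object space $U$ and arrow space
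\[
 \{(z,k,y)\in U\times K\times U\mid p(z)=k\,p(y)\}.
\]
Following \cite[Def.~2.25]{FPS}, two differentiable groupoids are \emph{Morita equivalent} if their pullbacks along two open surjective morphisms with a common domain are isomorphic.

\begin{definition}
A proper groupoid is \emph{sliceable at $x$} if its restriction $\sfG_{|U}$ to some open neighborhood of $x$ is isomorphic to the product of a pair groupoid $O\times O$ and a translation groupoid $K\ltimes Y$. Here $O$ is a neighborhood of $x$ in its orbit and $K$ is the isotropy group of $x$.
\end{definition}

This is condition (LT1) of \cite[Def.~2.7]{FPS}, except that we do not require $Y$ to be connected. Corollary \ref{cor:LT} deals with connectedness and with the compatibility conditions (LT2) and (LT3).

A \emph{differentiable stratified groupoid} \cite[Def.~2.13]{FPS} is a reduced open groupoid in the smooth case with compatible stratifications of $\sfG_0$ and $\sfG_1$. We use the following properties \cite[Lem.~2.16]{FPS}. The structure maps are stratified. If $S$ is the stratum through $s(g)$, then the stratum through $g$ coincides near $g$ with $s^{-1}(S)$, and $s$ maps it submersively to $S$. The underlying set of each source fiber is therefore a manifold. We write $d(x)$ for the dimension of the manifold $s^{-1}(x)$ at $u(x)$. The groupoid is \emph{structurally (b)-regular} if $\sfG_0$, $\sfG_1$ and $\sfG_2$ are Whitney (b)-regular.

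\subsection{Germs of groupoids and actions}\label{subsec:germs}
Let $\sfG$ be proper, fix $x\in X$, and let $K=(s,t)^{-1}(x,x)$ be its isotropy group. We write $(Z,C)$ for the germ of a space $Z$ along a compact subset $C$. By properness, the spaces $(\sfG_{|U})_k$ form a neighborhood basis of $K^k$ in $\sfG_k$ as $U$ shrinks to $x$. So to construct a homomorphism or an isomorphism on some $\sfG_{|U}$, it suffices to construct it on the groupoid germ $(\sfG_1,K)\rightrightarrows(X,x)$. We do this without further comment.

Assume now that $K$, with its structure as a fiber, is a Lie group.

\begin{definition}\label{def:adm}
A \emph{free $\sfG$-germ} is a germ of a submersion $(Z,C)\to(X,x)$ together with an action $(\sfG_1\times_XZ,K\times C)\to(Z,C)$ such that $C$ is a single $K$-orbit with trivial stabilizers. A free $\sfG$-germ $(P,M)$ is \emph{admissible} if its fiber $P_x$ equals $M$ and the following holds.
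\begin{enumerate}
\item[(E)] For every $\sfG$-equivariant vector bundle on $(P,M)$, each $K$-invariant section over $M$ extends to a $\sfG$-invariant section over $(P,M)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:lin}
Let a compact Lie group $K$ act on a germ $(Y,y)$. Then the germ is equivariantly isomorphic to the germ at $0$ of a closed invariant subspace of a ball in the representation $T_yY$.
\end{lemma}
\begin{proof}
Choose $\iota\co(Y,y)\to(T_yY,0)$ whose tangent map is the identity. The average $\int_Kk^{-1}\iota(k\,\cdot\,)\,dk$ is equivariant and has the same tangent map, so it is a closed embedding.
\end{proof}

\section{Examples of groupoids without slices}\label{sec:ex}

The first three examples are closed equivalence relations, so they are proper and have trivial isotropy groups. Each is the unit groupoid over a closed saturated submanifold $S\subset X$. Over $X\smallsetminus S$ it is a Lie groupoid, or a disjoint union of two. We stratify $\sfG_k$ by the part over $S$ and the components of its complement. The openness of $s$ and the axioms of a differentiable stratified groupoid are then immediate. In the first two examples the strata are semialgebraic and $S$ is a point, so condition (b) holds automatically.

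\begin{example}[A groupoid which is not sliceable]\label{ex:cross}
Let $X=\R$, $S=\{0\}$ and $\sfG_1=\{x_0^2=x_1^2\}$. Then $\sfG_k=\{x_0^2=\dots=x_k^2\}$. Its analytic local ring at the origin is spanned over $\R\{x_0\}$ by the $2^k$ square-free monomials in $x_1,\dots,x_k$. These are linearly independent on the $2^k$ points over any $x_0\neq0$, so the nerve is reduced. The orbit of $0$ is a point and its isotropy group is trivial. If $\sfG$ were sliceable at $0$, it would be the unit groupoid near $0$, which it is not.

The source fiber over $0$ is the double point $\{x_1^2=0\}$. Note also that $\sfG$ is the pullback of a unit groupoid along the flat map $x\mapsto x^2$, as Theorem \ref{thm:main} predicts.
\end{example}

\begin{example}[An algebraic groupoid with too many invariants]\label{ex:parab}
On $\R^2\times\R$ with coordinates $(v,z)$, put $w=|v|^2-z$ and $X=\{zw=0\}$. This is the union of a plane and a paraboloid, which touch at $S=\{0\}$. Let $\sfG_1$ be the fiber square of $(z,w,wv)\co X\to\R^4$. The orbits are the points of the plane and the horizontal circles of the paraboloid. In the coordinates $v_0,\dots,v_k,z$, the space $\sfG_k$ is defined by
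\[
 zw=0,\qquad |v_j|^2=|v_0|^2,\qquad w(v_j-v_0)=0 ,
\]
where $w=|v_0|^2-z$. It is a manifold away from the origin.

To see that it is reduced at the origin, first consider its subspace $\{w=0\}$, the cone $|v_0|^2=\dots=|v_k|^2$. Regard $v_j$ as a complex number. The complexified coordinate ring of the cone is spanned by the monomials $|v_0|^{2m}\prod_je_j$, where each $e_j$ is a power of $v_j$ or of $\bar v_j$. In polar coordinates these are linearly independent on the real points, so the cone is reduced. An analytic germ vanishing on the points of $\sfG_k$ therefore has the form $wh$. By the equations we may take $h$ to depend on $v_0$ alone, and restriction to the plane gives $h=0$.

Now let $\mm$ be the maximal ideal of the ring of germs of smooth invariants at the origin. For $f\in\mm$, the Taylor series of $f(v,|v|^2)$ is a series in $|v|^2$ without constant term. It is congruent to that of $f(v,0)$ modulo $|v|^2$. Hence $f\mapsto f(v,0)/|v|^2$ defines a linear map
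\[
 \mm/\mm^2\longrightarrow\R[[v]]/(|v|^2).
\]
For each polynomial $h$, it sends the invariant $wh(v)$ to the class of $h$. So $\mm/\mm^2$ has infinite dimension, and $|\sfG|$ with its smooth functions is not a differentiable space. Non-Noetherian rings of this kind are familiar from gluing constructions in algebraic geometry; cf.~\cite{Kol12}.
\end{example}

\begin{example}[An orbit space with no compatible differentiable structure]\label{ex:wild}
Let $X=\R\times\C$ and $S=\R\times\{0\}$. Put $\alpha(\theta)=5+\cos\theta$ and $\beta(\theta)=2+\sin\theta$. The map
\[
 h(z,re^{i\theta})=\big(z+r^{\alpha(\theta)},\,r^{\beta(\theta)}e^{i\theta}\big)
\]
is a homeomorphism of $X$ which fixes $S$ and is a diffeomorphism off $S$. Let $\Gamma_k\subset X^{k+1}$ be the closed set of all points
\[
 P=\big(h(z,re^{i\theta_0}),\dots,h(z,re^{i\theta_k})\big),
\]
and let $\sfG_1=\Gamma_1$ with its reduced structure. The orbits are the images under $h$ of the orbits of the rotation group, so $|\sfG|$ is a half-plane.

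We claim that a smooth function vanishing on $\Gamma_k$ near a point $P_0=((z,0),\dots,(z,0))$ has zero Taylor series at $P_0$. For almost all $(\theta_0,\dots,\theta_k)$, the numbers $\alpha(\theta_j),\beta(\theta_j)$ are linearly independent over $\mathbb Q$. Fix such angles. The curve $r\mapsto P-P_0$ lies in the linear subspace $\prod_j(\R\times\R e^{i\theta_j})$, and distinct monomials on this subspace restrict to distinct powers of $r$. So the Taylor series vanishes on the subspace. These subspaces have dense union, which proves the claim.

The fiber product $\sfG_k$ is defined by a closed ideal with zero set $\Gamma_k$. This ideal has the same Taylor series as the vanishing ideal of $\Gamma_k$ at every point: over $S$ by the claim, and elsewhere by transversality. By Whitney's spectral theorem the two ideals coincide. So $\sfG_k$ is reduced, and multiplication is a morphism.

To verify condition (b), let $\mu=\min_j\beta(\theta_j)$, and let $Q$ be any point of $\Gamma_k$ over $S$. Then $|P-Q|\geq r^\mu$. The vector $\mu^{-1}r\,\partial_rP+(P_0-Q)$ is tangent to $\Gamma_k$ at $P$. It differs from $P-Q$ by components of size $(\gamma/\mu-1)r^\gamma$ with $\gamma\geq\mu\geq1$. For $r<1$, each of these is at most $r^\mu/|\log r|$. Hence $\sfG$ is structurally (b)-regular.

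Finally, let $f$ be a smooth invariant defined near a point of $S$. The claim applied to $f\circ t-f\circ s$ shows that $df=0$ along $S$, so $f$ is locally constant on $S$. But distinct points of $S$ lie on distinct orbits, and the functions on a differentiable space locally separate points. So there is no differentiable structure on $|\sfG|$ for which $\pi$ is a morphism.
\end{example}

\begin{example}[Reduced fibers without a stratification]\label{ex:mu}
Over $X=\{0\}\cup\{1/n\mid n\geq1\}$, take the bundle of subgroups of $S^1$ whose fiber is $S^1$ over $0$ and the group of $n$-th roots of unity over $1/n$. A smooth function on $\R\times(S^1)^k$ vanishing on the points of $\sfG_k$ vanishes to infinite order along $\{0\}\times(S^1)^k$. As in Example \ref{ex:wild}, we obtain a proper open groupoid with reduced nerve. Its source fibers are reduced. It is not sliceable at $0$, because the nearby source fibers are not homeomorphic to the one over $0$. So some regularity assumption is needed in Theorem \ref{thm:strat}.
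\end{example}

\section{A slice theorem for stratified groupoids}\label{sec:slice}

\subsection{Statement of the results}
The first theorem holds in both the smooth and the analytic case, and it does not assume reducedness.

\begin{theorem}\label{thm:subm}
Let $\sfG$ be a proper groupoid and $x\in X$. Suppose that $s$ is a submersion at every point of the isotropy group $K$ of $x$. Then $K$ is a compact Lie group, the orbit of $x$ is a manifold near $x$, and $\sfG$ is sliceable at $x$. The slice $Y$ is a closed invariant subspace of a ball in a representation of $K$.
\end{theorem}

\begin{theorem}\label{thm:strat}
Let $\sfG$ be a proper differentiable stratified groupoid whose arrow space is Whitney (a)-regular. For $x\in X$ the following are equivalent.
\begin{enumerate}[{\rm(1)}]
\item $\sfG$ is sliceable at $x$.
\item The fiber $s^{-1}(x)$ is reduced near $u(x)$.
\item $\dim T_{u(x)}\sfG_1-\dim T_x\sfG_0=d(x)$.
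\item The map $s$ is a submersion at every arrow with target $x$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:LT}
A proper structurally (b)-regular differentiable stratified groupoid is sliceable in the sense of \cite[Def.~2.7]{FPS} if and only if its source fibers are reduced.
\end{corollary}

The de Rham theorem \cite[Thm.~5.10]{FPS} also assumes a product decomposition and a contraction of the slices. These are conditions on the singularities of $Y$, and we do not address them.

\subsection{Homomorphisms to the isotropy group}
The following construction is used both here and in Section \ref{sec:an}.

\begin{proposition}\label{prop:hom}
Let $\sfG$ be a proper groupoid whose isotropy group $K$ at $x$ is a Lie group. If there is an admissible $\sfG$-germ $(P,M)$, then there is a homomorphism $\phi\co(\sfG_1,K)\to K$ which restricts to the identity on $K$.
\end{proposition}
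\begin{proof}
By Appendix \ref{app:local} we may write $P=X\times M$. Apply (E) to the symmetric square of the vertical cotangent bundle. This extends a $K$-invariant riemannian metric on $M$ to a $\sfG$-invariant family of metrics on the fibers of $P$. Embed $X$ in $\R^n$ near $x$, and extend the family further to metrics $\gamma_y$ on $M$ for $y\in\R^n$ near $x$. Let $L_y\geq0$ be the Laplacian of $\gamma_y$.

\emph{Step 1: a bundle of eigenfunctions.} The group $K$ acts on the span of the eigenfunctions of $L_x$ with eigenvalue less than $c$. As $c\to\infty$, the kernels of these actions form a descending chain of closed subgroups with trivial intersection. So we can fix $c$ for which the action is faithful. Let $f^0=(f^0_1,\dots,f^0_N)$ be a basis of this span. Choose a circle in $\C$, centered on the real axis, which encloses exactly the eigenvalues less than $c$ and avoids the spectrum. Put
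\[
 \Pi_y=\frac1{2\pi i}\oint(\lambda-L_y)^{-1}\,d\lambda .
\]
The resolvent depends smoothly on $y$ as an operator on each Sobolev space. So for $y$ near $x$ the components of $F(y,\cdot)=\Pi_yf^0$ form a basis of the image of $\Pi_y$, and $F$ is smooth on a neighborhood of $\{x\}\times M$.

In the analytic case $F$ is analytic. Indeed, $L_y$, $\Pi_y$ and $F$ then extend holomorphically to complex $y$, and $L_yF=A(y)F$ for a holomorphic matrix $A$. Thus $F$ solves the elliptic system
\[
 \Big(L_y-\sum_j\partial_{y_j}\partial_{\bar y_j}-A(y)\Big)F=0 ,
\]
which has analytic coefficients, and solutions of such systems are analytic \cite{Mor58}. In both cases, the Gram--Schmidt process in $L^2(M,\vol_{\gamma_y})$ turns $F$ into an orthonormal basis $f=(f_1,\dots,f_N)$. We regard $f$ as a morphism $P\to\R^N$.

\emph{Step 2: a representation of $\sfG$.} Define a matrix-valued morphism on $(\sfG_1,K)$ by
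\[
 \psi_{ij}(g)=\int_{P_{s(g)}}f_i(gm)\,f_j(m)\,d\vol_{\gamma_{s(g)}}(m).
\]
We claim that $\psi$ is a homomorphism to $O(N)$ and that $f(gm)=\psi(g)f(m)$. This may be tested on points with values in a Weil algebra $\Lambda$. For such a point $y$ of $X$, Taylor expansion gives $\Lambda$-linear operators $L_y$ and $\Pi_y$ on $C^\infty(M)\otimes\Lambda$. The first is the Laplacian of $\gamma_y$, the second is the contour integral of its resolvent, and the $f_i(y,\cdot)$ form an orthonormal $\Lambda$-basis of the image of $\Pi_y$.

A $\Lambda$-valued arrow $g$ induces an automorphism of $C^\infty(M)\otimes\Lambda$ which carries $\gamma_{t(g)}$ to $\gamma_{s(g)}$. It therefore intertwines the Laplacians, the projections and the integrals. So it carries the basis at $t(g)$ to an orthonormal basis at $s(g)$, and $\psi(g)$ is the transition matrix. The claim follows. By the choice of $c$, the map $\psi$ is injective on $K$, and we identify $K$ with its image.

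\emph{Step 3: reduction to $K$.} Choose a representation $E$ of $O(N)$ and a vector $v\in E$ whose stabilizer is $K$ \cite[Thm.~0.5.2]{Bre72}. By (E), there is $\sigma\co P\to E$ with $\sigma_{|M}=v$ and $\sigma(gm)=\psi(g)\sigma(m)$. Its mean $\bar\sigma$ over the fibers of $P$ satisfies
\[
 \bar\sigma(x)=v,\qquad\bar\sigma(t(g))=\psi(g)\,\bar\sigma(s(g)).
\]
Compose $\bar\sigma$ with the nearest point retraction onto the orbit $O(N)v=O(N)/K$, which is analytic and equivariant. Lift the result to $b\co(X,x)\to(O(N),1)$. Then $\phi(g)=b(t(g))^{-1}\psi(g)\,b(s(g))$ fixes $v$, so it takes values in $K$. It is a homomorphism and is the identity on $K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:subm}}
All spaces are germs along $K$ or at $x$. The fiber $F=s^{-1}(x)$ is a manifold. At $g\in F$, the kernel of the tangent map of $t_{|F}$ is the Zariski tangent space of $(s,t)^{-1}(x,t(g))$. Left translation by $g$ identifies this space with $K$. Hence $t_{|F}$ has constant rank, and it is invariant under right translation by $K$. By the rank theorem, $K$ is a Lie group and $t$ maps $F$ submersively onto a manifold $O\subset X$. By properness, $O$ is the germ of the orbit.

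Choose any $\ell\co(X,x)\to(\R^r,0)$ which restricts to a chart of $O$, and put
\[
 Y=\ell^{-1}(0),\qquad P=t^{-1}(Y).
\]
By the relative inverse function theorem, $(s,\ell t)\co\sfG_1\to X\times\R^r$ is a submersion. So $s\co P\to X$ is a submersion with fiber $K$. The action $g\cdot a=ag^{-1}$ makes $(P,K)$ a free $\sfG$-germ.

This germ is admissible. Given an equivariant bundle and a $K$-invariant section over $K$, extend the value of the section at $u(x)$ to a section $\sigma_0$ over $u(Y)\subset P$. Then $\sigma(a)=a^{-1}\cdot\sigma_0(u(t(a)))$ is the required invariant extension. Let $\phi$ be the homomorphism given by Proposition \ref{prop:hom}.

The morphism $(\phi,s)\co P\to K\times X$ is the identity on the fiber over $x$, so it is an isomorphism. Let $\eta$ be its inverse, and put
\[
 \tau=\eta(1,\cdot)\co X\to P,\qquad p=t\circ\tau\co X\to Y .
\]
Restricted to $K\times Y$, the map $\eta$ identifies $\sfG_{|Y}$ with the translation groupoid of the action $ky=t(\eta(k,y))$. Moreover, $g\mapsto(t(g),\phi(g),s(g))$ is an isomorphism from $\sfG$ to $(K\ltimes Y)[X]$, with inverse
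\[
 (z,k,y)\longmapsto\tau(z)^{-1}\,\eta(k,p(y))\,\tau(y).
\]

It remains to identify $p$ with a projection. The map $t\co P\to Y$ is a submersion with fiber $t^{-1}(x)$. On this fiber, $\ell s$ is a submersion whose zero set is $K$, and $\phi$ is the identity there. So $(\phi,\ell s,t)\co P\to K\times\R^r\times Y$ is an isomorphism. Restricting it to $\{\phi=1\}=\tau(X)$ shows that $(\ell,p)\co X\to\R^r\times Y$ is an isomorphism. Thus $(K\ltimes Y)[X]$ is the product of the pair groupoid of $O\cong\R^r$ with $K\ltimes Y$. Lemma \ref{lem:lin} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:strat} and Corollary \ref{cor:LT}}
If (1) holds, the source fiber of $\sfG_{|U}$ is $O\times K$. This is a retract of the reduced space $O\times O\times K\times Y$, so (2) holds. Since $su=\mathrm{id}$, the left side of (3) is the dimension of $\ker T_{u(x)}s$, which is the Zariski tangent space of the fiber. So (2) implies (3). Theorem \ref{thm:subm} shows that (4) implies (1).

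Assume (3) and put $d=d(x)$. We first show that $d(z)\geq d$ for $z$ near $x$. Let $A_z$ be the tangent space at $u(z)$ to the manifold $s^{-1}(z)$. It is the image under $1-T(us)$ of the tangent space to the stratum through $u(z)$. Let $z_n\to x$. After passing to a subsequence, the points $u(z_n)$ lie in one stratum, whose tangent spaces at these points converge in a chart. By condition (a), each $v\in A_x$ is a limit of vectors $v_n$ tangent to that stratum at $u(z_n)$. Then $v$ is also the limit of $v_n-T(us)v_n\in A_{z_n}$. Hence $d(z_n)\geq d$ for large $n$, as claimed.

Now let $g$ be an arrow with target $x$. Right translation by $g$ is an isomorphism of source fibers which takes $u(x)$ to $g$, so $\dim\ker T_gs=d$. Choose $\kappa\co(\sfG_1,g)\to(\R^d,0)$ whose tangent map is injective on this kernel. Then $(s,\kappa)$ embeds a neighborhood $N$ of $g$ as a closed subspace of $U\times B$, with $U$ open in $X$ and $B\subset\R^d$ an open ball. We may assume that $d(z)\geq d$ on $t(N)$. As $s$ is open, we may also assume that $s(N)=U$.

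Each fiber of $N\to U$ is then a nonempty closed subset of $B$. By right translation, it is a manifold of dimension $d(t(h))\geq d$ at each of its points $h$. It is therefore open in $B$, and so equals $B$. Thus the closed embedding $N\to U\times B$ is surjective. Since $U\times B$ is reduced, it is an isomorphism. This proves (4), and hence the theorem.

For the corollary, the condition is necessary by (1)$\Rightarrow$(4), applied at every object. Suppose that it holds. Whitney (b)-regular spaces are locally connected, so we may replace $Y$ by its component through $x$. This gives (LT1).

Condition (LT2) asks for a slice at $z\in Y$ which is contained in $Y$. In the proof of Theorem \ref{thm:subm} at $z$, use the map $(\ell,\ell')$, where $\ell'$ is a function on $Y$ that restricts to a chart of the orbit $Kz$ centered at $z$. Its zero set lies in $Y$.

Condition (LT3) asks that any arrow $g$ extend to a bisection which identifies trivializing neighborhoods of $s(g)$ and $t(g)$. The maps $s$ and $t$ are submersions at $g$. They have the same relative dimension $d$, because the strata through $s(g)$ and $t(g)$ have equal dimension \cite[Cor.~2.19]{FPS}. Choose $\kappa\co(\sfG_1,g)\to(\R^d,0)$ whose tangent map is bijective on both $\ker T_gs$ and $\ker T_gt$. Both $s$ and $t$ restrict to local isomorphisms on $\kappa^{-1}(0)$, so this is a bisection through $g$. Conjugation by it carries a small trivializing neighborhood of $s(g)$ to one of $t(g)$. \qed

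\section{Proper real analytic groupoids}\label{sec:an}

\subsection{Statement of the results}
In this section all groupoids are real analytic. An analytic space is called \emph{reduced} if every analytic germ that vanishes at all nearby real points is zero. This is equivalent to reducedness of the associated differentiable space; see Appendix \ref{app:an}. The space is \emph{locally irreducible} if its local rings are integral domains.

\begin{theorem}\label{thm:main}
Let $\sfG$ be a proper open real analytic groupoid with reduced nerve and locally irreducible object space $X$. Then $s$ is flat. For each $x\in X$, with isotropy group $K$, there are a representation $V$ of $K$, a closed invariant analytic subspace $Y$ of a ball in $V$, an open neighborhood $U$ of $x$, and a flat analytic map $p\co U\to Y$ with $p(x)=0$, such that the following hold.
\begin{enumerate}[{\rm(1)}]
\item $\sfG_{|U}$ is analytically isomorphic to $(K\ltimes Y)[U]$. If $X$ is a manifold, then $Y$ is the whole ball.
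\item The set $Y_0=K\,p(U)$ is locally closed in $V$, and $\sfG_{|U}$ is Morita equivalent to $K\ltimes Y_0$ as a differentiable groupoid.
\item Let $\rho\co V\to\R^m$ be given by generators of the invariant polynomials. Then $\rho\circ p$ identifies $\pi(U)$ and its smooth functions with a locally closed reduced differentiable subspace of $\R^m$.
\end{enumerate}
In particular, $|\sfG|$ is a reduced differentiable space and $\pi$ is smooth.
\end{theorem}

For trivial isotropy groups and smooth $X$, this says that the equivalence classes are locally the fibers of one flat analytic map to a vector space, and that every smooth invariant is locally a smooth function of that map. The theorem is the combination of the next three results, which have weaker hypotheses.

\begin{theorem}\label{thm:autoflat}
Let $\sfG$ be an open analytic groupoid with reduced nerve. If $\calO_{X,x}$ is an integral domain, then $s$ is flat at every arrow with source $x$.
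\end{theorem}

\begin{theorem}\label{thm:flat}
Let $\sfG$ be a proper analytic groupoid, not necessarily open or reduced, and let $x\in X$. Then $s$ is flat at all points of the isotropy group $K$ if and only if there are $V,Y,U,p$ as above with $\sfG_{|U}\cong(K\ltimes Y)[U]$. If $X$ is a manifold near $x$, one can take $Y$ to be a ball.
\end{theorem}

\begin{theorem}\label{thm:orbit}
Let $\sfG$ be a proper open reduced analytic groupoid with flat source map. After shrinking $U$, the data of Theorem \ref{thm:flat} satisfy {\rm(2)} and {\rm(3)} of Theorem \ref{thm:main}.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:autoflat}}
We use the notation of Hironaka's Theorem \ref{thm:hir}. Let $g$ have source $x$. Put $A=\calO_{X,x}$ and write $B=\calO_{\sfG_1,g}=A\{y\}/I$. Suppose that $B$ is not flat over $A$. Then $I$ contains a nonzero series $\sum_{\beta\in\Delta}a_\beta y^\beta$.

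Choose minimal generators $a_{\beta_1},\dots,a_{\beta_q}$ of the ideal $\mathfrak a\subset A$ generated by its coefficients. The series lies in $\mathfrak aA\{y\}$, so it equals $\sum_ia_{\beta_i}f_i$ for some $f_i\in A\{y\}$. After discarding terms we may assume that $f_i\in A\{y\}^\Delta$. Compare the coefficients of $y^{\beta_j}$. By minimality, the coefficient of $y^{\beta_j}$ in $f_i$ is congruent to $\delta_{ij}$ modulo $\mm$. Hence $f_1,\dots,f_q$ are linearly independent in $B/\mm B\cong\R\{y\}^\Delta$, although
\begin{equation}\label{eq:rel}
 a_{\beta_1}f_1+\dots+a_{\beta_q}f_q=0\quad\text{in }B.
\end{equation}

Let $Z$ be the space of $q$-tuples $(g_1,\dots,g_q)$ of arrows with a common source. It is isomorphic to $\sfG_q$, hence reduced, and the source map $Z\to X$ is open. Consider the function $\omega=\det\big(f_i(g_j)\big)$ on $Z$ near $(g,\dots,g)$. Its restriction to the fiber over $x$ is the antisymmetrization of $f_1\otimes\dots\otimes f_q$, so the germ of $\omega$ is nonzero.

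By \eqref{eq:rel}, $\omega$ vanishes at every point of $Z$ over which $a=a_{\beta_1}$ is nonzero. Now $a$ is not a zero divisor in $A$. By coherence, it is not a zero divisor at any nearby point. Since $X$ is reduced, $\{a\neq0\}$ is dense near $x$. Its preimage under the open map $Z\to X$ is dense as well. So $\omega$ vanishes at all nearby points, which contradicts the reducedness of $Z$. \qed

\subsection{Flat equivalence relations and invariant functions}
The next lemma is a local version of the construction of quotients by means of Hilbert schemes. The coefficients in Hironaka's division play the role of coordinates on the Hilbert scheme.

\begin{lemma}\label{lem:quot}
Let $Z$ be an analytic germ at a point, and let $R\subset Z\times Z$ be an equivalence relation germ whose projections are flat. Then there is a flat morphism of germs $q\co Z\to Q$ with $R=Z\times_QZ$.
\end{lemma}
\begin{proof}
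Embed $Z$ in $(\R^n,0)$ and put $B=\calO_Z$. Write the points of $R$ as $(z,y)$, so that $\calO_R=B\{y\}/I$. By Theorem \ref{thm:hir}, each $f\in B$ has a unique expansion
\begin{equation}\label{eq:exp}
 f(y)=\sum_{\beta\in\Delta}c_\beta(f)(z)\,y^\beta\quad\text{on }R .
\end{equation}
Pull back the family $R\to Z$ along the two projections $R\to Z$. By symmetry and transitivity, the two pullbacks are the same subspace of $R\times\R^n$. This subspace is flat over $R$ and has the same $\Delta$. Uniqueness of the expansion over $R$ shows that each $c_\beta(f)$ is $R$-invariant.

Let $\nn\subset B$ be the image of $I(0)$, that is, the ideal of the equivalence class of $0$. It contains every invariant that vanishes at $0$. Conversely, let $f\in\nn$. Setting $z=0$ in \eqref{eq:exp} shows that all $c_\beta(f)$ vanish at $0$. Setting $z=y$ and applying Krull's intersection theorem shows that $f$ lies in the ideal which they generate. So $\nn$ is generated by finitely many invariants $a_1,\dots,a_m$.

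Let $A\subset B$ be the image of the homomorphism $\R\{w\}\to B$, $w_i\mapsto a_i$, and let $q\co Z\to Q$ be the corresponding morphism of germs. The two maps $R\to Q$ agree. The fiber of $q$ has ideal $\nn$, so the presentation of $B$ as a quotient of $A\{y\}$ again has the same $\Delta$. Suppose that $\sum F_\beta y^\beta\in A\{y\}^\Delta$ has image $f\in B$. As the $F_\beta$ are invariant, uniqueness in \eqref{eq:exp} gives $F_\beta=c_\beta(f)$. Thus $A\{y\}^\Delta\to B$ is injective, and $q$ is flat by Theorem \ref{thm:hir}. Finally, $R\subset Z\times_QZ$, and $B\{y\}^\Delta$ maps bijectively to the local rings of both. So they are equal.
\end{proof}

From now until the end of Section \ref{subsec:flatproof}, $\sfG$ is proper and $s$ is flat along $K$. By Cartier's theorem that formal groups in characteristic zero are smooth, $K$ is a compact Lie group. So Definition \ref{def:adm} applies.

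\begin{lemma}\label{lem:ext}
Let $(Z,C)$ be a free $\sfG$-germ. Every $K$-invariant function $f$ on $(Z_x,C)$ extends to a $\sfG$-invariant function on $(Z,C)$.
\end{lemma}
\begin{proof}
Fix $z\in C$. Map the germ of $\sfG_1\times_XZ$ at $(u(x),z)$ to $Z\times Z$ by $(g,w)\mapsto(w,gw)$. The fiber of this map is the stabilizer of $z$ in $K$, a reduced point. So the map is a closed embedding, and its image is a flat equivalence relation on $(Z,z)$. Let $q\co(Z,z)\to Q$ be the quotient given by Lemma \ref{lem:quot}.

Let $\Sigma$ be a submanifold germ of $Z_x$ at $z$ which is complementary to the orbit $C$. The fiber of $q_{|\Sigma}$ is the germ of $\{k\in K\mid kz\in\Sigma\}$, again a reduced point. So $\Sigma$ embeds in $Q$. Extend $f_{|\Sigma}$ to $Q$ and pull it back. This gives a germ $h$ at $z$ which is invariant under $(\sfG_1,u(x))$.

For $k\in K$, let $T_k$ be the germ of $\sfG_1\times_XZ$ at $(k^{-1},kz)$. The projection $T_k\to(Z,kz)$ is flat, and the action maps $T_k$ to $(Z,z)$. If $(g,w)$ and $(g',w)$ are points of $T_k$, then $g'g^{-1}$ lies in $(\sfG_1,u(x))$, so $h(gw)=h(g'w)$. By Corollary \ref{cor:desc}, there is a unique germ $h_k$ at $kz$ with $h_k(w)=h(gw)$ on $T_k$. This identity persists near $(k^{-1},kz)$. By uniqueness, the $h_k$ are therefore the germs of one function $\tilde h$ on $(Z,C)$.

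The identity $\tilde h(gw)=\tilde h(w)$ may be checked after a flat base change. So we may assume that there is an arrow $g'$ which moves $gw$ into $(Z,z)$. Both sides then equal $h(g'gw)$. Finally, $\tilde h$ agrees with $f$ on $\Sigma$, and hence on $(Z_x,C)$ by $K$-invariance.
\end{proof}

\subsection{Proof of Theorem \ref{thm:flat}}\label{subsec:flatproof}
The source fibers of $\sfG$ may be singular, and we first replace them by a family of manifolds. The construction uses complex arrows, because the real points of a source fiber may all lie in its most singular part.

\begin{proposition}\label{prop:adm}
There is an admissible $\sfG$-germ.
\end{proposition}
\begin{proof}
Complexify the groupoid germ and choose Hausdorff representatives. On small enough neighborhoods of $K$, $K^2$ and $K^3$, the map $s\co\sfG_1^\C\to X^\C$ is flat and the groupoid identities hold. Let $F$ be the complex fiber over $x$. The Cohen--Macaulay points of a complex space are dense. Choose such a point $g_0\in F$, so close to $u(x)$ that the groupoid operations below are defined near $g_0K$.

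Let $h_1,\dots,h_n$ be germs on $\sfG_1^\C$ which restrict to a system of parameters of $\calO_{F,g_0}$, hence to a regular sequence. They cut out a finite subspace $D_0\subset F$. Let $b_1,\dots,b_r$ be germs on $\sfG_1^\C$ which restrict to a basis of $\calO_{D_0}$. Let $\mathcal D\to X^\C$ be the relative Douady space of $s$ \cite{Pou69}, which parametrizes the compact subspaces of the fibers of $s$.

We claim that $\mathcal D\to X^\C$ is a submersion at $D_0$. A morphism from a germ $T$ to $(\mathcal D,D_0)$ consists of a morphism $T\to(X^\C,x)$ and a subspace $D\subset T\times_{X^\C}\sfG_1^\C$ which is finite and flat over $T$ with special fiber $D_0$. The ring $\calO_D$ is free over $\calO_T$ with basis $b_1,\dots,b_r$. So there are unique $\xi_{ij}$ in the maximal ideal of $\calO_T$ such that
\begin{equation}\label{eq:D}
 h_i=\sum_j\xi_{ij}b_j\qquad(1\leq i\leq n)
\end{equation}
on $D$. Conversely, for any such $\xi$ the equations \eqref{eq:D} restrict to a regular sequence on the special fiber. So they define a finite flat subspace $D_\xi$ with special fiber $D_0$. An inclusion $D\subset D_\xi$ between two such subspaces is an equality. Hence $(\mathcal D,D_0)\cong(X^\C,x)\times(\C^{nr},0)$, which proves the claim.

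The same argument applies to each translate $D_0k^{-1}$ with $k\in K$. These translates have distinct supports, and they form a compact subset $C\subset\mathcal D$. Right translation by $g^{-1}$ carries finite flat families to finite flat families. By the universal property of $\mathcal D$, it defines an action of $(\sfG_1^\C,K)$ on $(\mathcal D,C)$.

Now regard $\mathcal D$, $X^\C$ and $\sfG_1^\C$ as real analytic spaces, by taking the real and imaginary parts of their equations. This preserves fiber products, and $\sfG$ maps to $\sfG^\C$. The fiber product $W=X\times_{X^\C}\mathcal D$ is locally $X\times\R^{2nr}$. So $(W,C)$ is a free $\sfG$-germ.

Choose $K$-invariant functions on $(W_x,C)$ which cut out $C$ transversally, and extend them by Lemma \ref{lem:ext}. Their common zero set $P\subset W$ is invariant, and $P\to X$ is a submersion with fiber $C$.

It remains to verify (E). Let $E$ be an equivariant bundle on $P$. The germ of the dual bundle $E^*$ along the zero section over $C$ is again a free $\sfG$-germ. A $K$-invariant section of $E_{|C}$ is an invariant function on $E^*_{|C}$. Extend it by Lemma \ref{lem:ext}. The derivative of the extension along the fibers of $E^*$, taken at the zero section, is the required invariant section of $E$.
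\end{proof}

By Propositions \ref{prop:adm} and \ref{prop:hom}, there is an analytic homomorphism $\phi\co(\sfG_1,K)\to K$ which is the identity on $K$. Let $F$ now be the germ of the real source fiber over $x$ along $K$, and put $O=F\cap\phi^{-1}(1)$. The map $g\mapsto(g\phi(g)^{-1},\phi(g))$ is an isomorphism $F\to O\times K$, so $\phi_{|F}$ is flat. By the fiberwise criterion for flatness,
\[
 (\phi,s)\co\sfG_1\to K\times X
\]
is flat along $K$.

Let $R=\phi^{-1}(1)$, a germ at $u(x)$. It is flat over $X$. The fiber of $(s,t)\co R\to X\times X$ is a reduced point, so $R$ is an equivalence relation on $(X,x)$. Lemma \ref{lem:quot} gives a flat morphism $p\co(X,x)\to(Y,0)$ with $R=X\times_YX$.

We next define an action of $K$ on $Y$. The morphism $(\phi,ps)\co\sfG_1\to K\times Y$ is flat. If $g$ and $g'$ have the same image under it, there is $r\in R$ from $s(g)$ to $s(g')$. Then $g'rg^{-1}$ lies in $R$ and goes from $t(g)$ to $t(g')$, so $pt(g)=pt(g')$. By Corollary \ref{cor:desc}, the morphism $pt$ descends at each point of $K$. By uniqueness, the resulting germs form one morphism $K\times Y\to Y$, and it satisfies
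\[
 p(t(g))=\phi(g)\,p(s(g)).
\]
The axioms of an action hold after pullback along the flat morphisms $p$ and $\sfG_2\to K\times K\times Y$, and therefore they hold.

We obtain a homomorphism $(t,\phi,s)\co\sfG\to(K\ltimes Y)[X]$. On arrows it is a morphism over $K\times X$ whose domain is flat. On the fiber over $(k,x)$ it is the map $t\co Ok\to p^{-1}(0)$, which is an isomorphism because $R=X\times_YX$. So the homomorphism is an isomorphism. Now apply Lemma \ref{lem:lin} with $V=T_0Y$, and choose $U$ so small that $p$ is flat on $U$.

If $\calO_{X,x}$ is regular, then so is $\calO_{Y,0}$ by flatness, and $Y$ is a ball in $V$. For the converse implication in the theorem, the source map of $(K\ltimes Y)[U]$ is a base change of $p$ followed by the projection $K\times U\to U$. It is therefore flat. \qed

\subsection{Proof of Theorem \ref{thm:orbit}}
The map $\pi$ is open and $|\sfG|$ is locally compact and Hausdorff \cite[Prop.~2.2]{FPS}. Since $\rho$ separates the $K$-orbits, $\rho p$ induces a continuous injection on $\pi(U)$. Replace $U$ by a relatively compact neighborhood of $x$. The injection is then a homeomorphism onto a locally closed set $Q\subset\R^m$. Hence $Y_0=\rho^{-1}(Q)$ is locally closed, and $\pi(U)\cong Y_0/K$.

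Consider the morphism
\[
 q\co K\times U\to Y,\qquad q(k,y)=k\,p(y).
\]
It is flat, its image is $Y_0$, and its fiber square is isomorphic to $K\times(\sfG_{|U})_1$.

\emph{Morita equivalence.} The pullback of $\sfG_{|U}$ along the projection $K\times U\to U$ is isomorphic to the pullback of $K\ltimes Y_0$ along $q$. So it suffices to show that $q$ is open as a map to $Y_0$. By equivariance it suffices to do so at the points $(1,y)$.

Let $v_n\to p(y)$ in $Y_0$. As $\pi$ is open, after passing to a subsequence we can write $v_n=k_np(y_n)$ with $y_n\to y$ and $k_n\to k$. Then $(y,k,y)$ is an arrow. As $s$ is open, there are arrows $(z_n,l_n,y_n)$ converging to it. Thus $v_n=q(k_nl_n^{-1},z_n)$ with $(k_nl_n^{-1},z_n)\to(1,y)$. This proves (2).

\emph{Smooth functions on $Q$ are smooth on $|\sfG|$.} Let $g$ be an arrow with target in $U$. The germ of $\rho pt$ at $g$ descends along the flat map $s$, by Corollary \ref{cor:desc}. As $s$ is open, the resulting analytic germ at $s(g)$ is the invariant extension of $\rho p$. So this extension is analytic on the whole saturation of $U$.

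\emph{Smooth functions on $|\sfG|$ come from $Q$.} Let $f$ be a smooth invariant defined near the orbit of $y_0\in U$. Choose a compact semianalytic neighborhood $C\subset U$ of $y_0$, inside the domain of $f$, which is the closure of its interior. Put $\tilde f(k,y)=f(y)$.

Since $\sfG_1$ is reduced, the two pullbacks of $\tilde f$ to the fiber square of $q$ have the same Taylor series at each point. By the formal case of Corollary \ref{cor:desc}, the Taylor series of $\tilde f$ at $w\in K\times C$ is the pullback of an element of $\widehat\calO_{Y,q(w)}$. If $q(w)=q(w')$, these two elements have the same pullback to the fiber square at $(w,w')$. So they are equal by flatness. Thus $\tilde f$ is formally a composite with $q$ along $K\times C$.

We check that the compact subanalytic set $q(K\times C)$ is Nash in the sense of Appendix \ref{app:comp}. As $K\times U$ is reduced, its regular points are dense. By flatness, $q$ maps them to regular points of $Y$. A flat map of manifolds has open complexification, so it is a submersion on a dense open set. Let $\Omega_d$ be the set of regular interior points of $K\times C$ at which $q$ is a submersion to the $d$-dimensional regular part of $Y$. The sets $\Omega_d$ are subanalytic and have dense union in $K\times C$. So $q(K\times C)$ is the finite union of the closures of the sets $q(\Omega_d)$. Each closure has pure dimension $d$. Locally it lies in the real part of the union of the $d$-dimensional irreducible components of $Y^\C$. This proves the Nash property.

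By the uniformization theorem, $K\times C$ is the image of a compact analytic manifold under an analytic map $\nu$. Apply Theorem \ref{thm:BM} to the map $q\nu$ and the function $\tilde f\nu$. It gives $h\in C^\infty(V)$ with
\[
 f(y)=h(k\,p(y))\qquad\text{for all }k\in K,\ y\in C .
\]
After averaging, $h$ is $K$-invariant. By Schwarz's theorem \cite{Sch75}, $h=H\circ\rho$ with $H\in C^\infty(\R^m)$. Hence $f=H\circ\rho\circ p$ near $y_0$. This proves (3), and completes the proofs of Theorems \ref{thm:orbit} and \ref{thm:main}. \qed

\appendix
\section{Differentiable and analytic spaces}

\subsection{Local properties}\label{app:local}
The following facts hold in both categories; see \cite{NS03,GMT86}.

A morphism whose Zariski tangent map at a point is injective is a closed embedding near that point. This is the case when the fiber through the point is a reduced point.

Two morphisms are equal if they agree on all points with values in \emph{Weil algebras}, the finite-dimensional local $\R$-algebras with residue field $\R$. In the smooth case this follows from Whitney's spectral theorem, by which a closed ideal is determined by its Taylor series at all points \cite[Ch.~II]{Mal66}.

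Sections of a vector bundle over a closed subspace extend to the ambient space near any compact set. One uses a partition of unity in the smooth case and Cartan's Theorem B in the analytic case. A function on $X\times M$, with $M$ a compact manifold, can be integrated over $M$ to give a function on $X$.

The \emph{relative inverse function theorem} concerns a morphism between two submersions over $X$. If it is a local isomorphism, or a submersion, on a fiber, then it has the same property near that fiber. To see this, extend the morphism over an ambient $\R^n\supset X$. It follows that a germ of a submersion $(P,M)\to(X,x)$ with compact fiber $P_x=M$ is a product. Indeed, extend an embedding $M\to\R^N$ to $P$ and retract onto $M$.

\subsection{Analytic spaces and flatness}\label{app:an}
Finitely many analytic functions generate a closed ideal of smooth functions \cite[Thm.~VI.1.1]{Mal66}. So every real analytic space has an associated differentiable space with the same points and completed local rings, and this construction preserves fiber products. By \cite[Thm.~VI.3.10]{Mal66}, the associated space is reduced exactly when the analytic space is reduced in our sense. Germs of analytic spaces along compact sets have functorial complexifications \cite[Ch.~III]{GMT86}.

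Flatness is an open condition \cite{Fri67} and is preserved by base change. We also use the following consequences of the local criterion for flatness \cite[\S\S22--23]{Mat86}. Work over a base germ $T$.
\begin{enumerate}[(a)]
\item A morphism between flat germs is flat if it is flat on the special fibers.
\item A morphism with flat domain is an isomorphism if it is one on the special fibers.
\item Functions on a flat germ which restrict to a regular sequence on the special fiber define a flat subspace.
\end{enumerate}
Moreover, if $A\to B$ is a flat local homomorphism and $B$ is regular, then $A$ is regular.

Let $A$ be a local analytic algebra with maximal ideal $\mm$, let $y=(y_1,\dots,y_n)$, and let $I\subset A\{y\}$ be a proper ideal. Let $I(0)\subset\R\{y\}$ be its reduction modulo $\mm$. Order the monomials by degree and then lexicographically. Let $\Delta\subset\N^n$ be the set of exponents that are not the least exponent of any nonzero element of $I(0)$. Write $A\{y\}^\Delta$ for the series supported in $\Delta$.

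\begin{theorem}[Hironaka \cite{Hir77}; see {\cite[Thm.~7.9]{BM88a}}]\label{thm:hir}
The map $A\{y\}^\Delta\to A\{y\}/I$ is surjective. It is bijective if and only if $A\{y\}/I$ is flat over $A$. The same holds for formal power series over a quotient $A$ of a formal power series ring.
\end{theorem}

\begin{corollary}\label{cor:desc}
Let $Z\to T$ be a flat morphism of analytic or formal germs at a point. Then $\calO_T\to\calO_Z$ is injective. Its image consists of the functions whose two pullbacks to $Z\times_TZ$ agree.
\end{corollary}
\begin{proof}
Put $A=\calO_T$ and $B=\calO_Z\cong A\{y\}^\Delta$. Injectivity holds because $0\in\Delta$. The local ring of $Z\times_TZ$ is $B\{y'\}^\Delta$. There, the two pullbacks of $f=\sum a_\beta y^\beta$ are the constant $f$ and the series $\sum a_\beta y'^\beta$. If they agree, then $f=a_0$.
\end{proof}

\subsection{Composite functions}\label{app:comp}
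By the uniformization theorem \cite[Thm.~0.1]{BM88b}, every compact subanalytic set is the image of a compact analytic manifold under an analytic map. A closed subanalytic set is \emph{Nash} if it is locally a finite union of pure-dimensional subanalytic sets, each contained in an analytic set of the same dimension.

\begin{theorem}[Bierstone--Milman \cite{BM82}; see also {\cite[\S1]{BMP96}}]\label{thm:BM}
Let $M$ be a compact analytic manifold, and let $\varphi\co M\to\R^n$ be an analytic map with Nash image. Let $f\in C^\infty(M)$. Suppose that for each $b\in\varphi(M)$ there is a formal power series at $b$ whose pullback is the Taylor series of $f$ at every point of $\varphi^{-1}(b)$. Then $f=h\circ\varphi$ for some $h\in C^\infty(\R^n)$.
\end{theorem}

\end{document}
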